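\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}

\title{\bf The Exact Range of Conditional Sure Independence Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
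\maketitle

\begin{abstract}
Conditional sure independence screening (CSIS) ranks $d$ candidate predictors by their fitted coefficients in a generalized linear model that already contains $q$ given predictors. For signals of size $n^{-\kappa}$, the existing theory allows a dimensionality that deteriorates as the tails of the covariates become heavier. We show that this loss is not intrinsic. In normal, logistic and Poisson regression, the unmodified procedure retains all active variables and selects a set of controlled size when $\log d=o(n^{1-2\kappa})$ and $q=o(n^{1-\kappa})$. For logistic regression, and for normal regression with a sub-Gaussian baseline residual, the candidates need only $2+\delta$ moments. The same guarantees hold for likelihood ratio screening. Both growth conditions are sharp for $0<\kappa<1/2$: no method can exceed the first, and CSIS can miss an active variable at $q=\lceil n^{1-\kappa}\rceil$. We also find the exact range of uniform convergence of the marginal estimators in the normal and logistic models. It can be much smaller than the range in which screening succeeds.
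\end{abstract}

\section{INTRODUCTION}

When a regression problem has far more predictors than observations, a common first step is to examine the predictors one at a time and discard those that look irrelevant. Fan and Lv (2008) introduced this idea as sure independence screening, and Fan and Song (2010) developed it for generalized linear models. Barut, Fan and Verhasselt (2016), henceforth BFV, proposed to examine each of $d$ candidates in the presence of $q$ given variables. Their procedure, conditional sure independence screening (CSIS), can detect predictors that have no marginal correlation with the response. Ordinary screening is the case in which one conditions only on the intercept.

The main theorem of BFV (Theorem 3 of the arXiv version, whose numbering we follow) shows that the $d$ fitted coefficients converge uniformly. From this they deduce that all active variables are retained and that the selected set is small. Suppose that the signals are at least of order $n^{-\kappa}$ and that the covariates have tails of order $\exp(-r_0t^\alpha)$. For fixed $q$, their theory permits $\log d=o(n^{(1-2\kappa)\alpha/(\alpha+2)})$ in logistic regression, and $\log d=o(n^{(1-2\kappa)/4})$ in linear regression with normal covariates. Their bound on the selected set does not cover Poisson regression. By contrast, Fan and Lv (2008) reach $\log d=o(n^{1-2\kappa})$ in the Gaussian linear model.

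Later work narrows this gap by restricting the tails or by changing the statistic. Han (2019), in a nonparametric setting with bounded covariates and a bounded canonical parameter, obtains $n^{1-2\kappa}$ for binary and normal responses and $n^{1/2-\kappa}$ for Poisson responses, up to powers of the spline dimension. Chang, Tang and Wu (2013) use empirical likelihood and obtain $n^{1/2-\kappa}$ for normal data. Other alternatives are rank correlation (Li et al., 2012), density power divergence (Ghosh et al., 2020) and self-normalized statistics (Ma, Ren and Tseng, 2017). Dedecker, Taupin and Tocquet (2025) work under finitely many moments and control the false positive rate of a studentized slope up to an error $n^{-1/2}\log n$. Zheng, Hong and Li (2020) let the conditioning set grow, using an estimation bound of order $(q^2\log d/n)^{1/2}$.

We prove that CSIS itself succeeds in the range
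\begin{equation}\label{range}
\log d=o(n^{1-2\kappa}),\qquad q=o(n^{1-\kappa}),
\end{equation}
and that neither condition can be relaxed. The tail index $\alpha$ does not appear in (\ref{range}), and in important cases exponential tails are not needed at all. To our knowledge, the first condition was not known for likelihood-based screening with such covariates even when $q=1$. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\caption{Order that $\log d$ must stay below, for fixed $q$ and tail index $\alpha$. In the Poisson row, $\alpha>1$.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\hline
 & BFV & Uniform convergence & Screening\\
 & & (Theorem \ref{thm4}) & (Theorem \ref{thm3})\\
\hline
Logistic & $n^{(1-2\kappa)\alpha/(\alpha+2)}$ & $n^{\min\{1-2\kappa,\,\alpha(1-\kappa)\}}$ & $n^{1-2\kappa}$\\
Normal & $n^{(1-2\kappa)\alpha/\max\{\alpha+4,\,3\alpha+2\}}$ & $n^{\min\{1-2\kappa,\,\alpha(1-\kappa)/2\}}$ & $n^{1-2\kappa}$\\
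Poisson & no size bound & at most $(\log n)^\alpha$ & $n^{1-2\kappa}$\\
\hline
\end{tabular}
\end{table}

The middle column shows that (\ref{range}) cannot be reached by sharpening the uniform convergence bound. To see why screening can do better, consider least squares. If an observation has residual $r$ and candidate value $x$, giving the candidate a coefficient $t$ changes the loss of that observation by
\[
-txr+t^2x^2/2\ \geq\ -r^2/2 .
\]
A huge $x$ can ruin the estimate of a nonzero coefficient. But it can reward the inclusion of a useless variable by at most $r^2/2$, and this amount is the same for all $d$ candidates. In a generalized linear model the deviance of the observation plays the same role. We use this one-sided bound to remove the large entries of each column from the analysis.

A similar asymmetry underlies self-normalized large deviations (Shao, 1997) and lower bounds for sample covariance matrices (Koltchinskii and Mendelson, 2015; Oliveira, 2016). We also use the small-ball method of Koltchinskii and Mendelson, the self-concordance condition of Bach (2010), the orthogonal score of Neyman (1959), and a leave-one-out argument in the style of El Karoui et al. (2013). The restriction on $q$ comes from a bias of order $q/n$, which is well known for $Z$-estimators; see Lin et al. (2024).

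Section 2 fixes the model and the two screening rules. Section 3 gives their screening properties and the range of uniform convergence. Section 4 shows that the results are sharp. All proofs are in the Appendix.

\section{CONDITIONAL INDEPENDENCE SCREENING}

\subsection{Generalized Linear Models}

We observe $n$ independent copies of $(\bX,Y)$, whose law may depend on $n$. Given $\bX$, the response has density proportional to $\exp\{y\theta-b(\theta)\}$ with $\theta=\bX^T\bbeta^\star$. The normal, logistic and Poisson models have $b(\theta)=\theta^2/2$, $\log(1+e^\theta)$ and $e^\theta$, respectively. The loss and the (half) deviance are
\[
l(\theta,y)=b(\theta)-\theta y,\qquad \dev(\theta,y)=l(\theta,y)-\inf_{\theta'}l(\theta',y).
\]
We write $\Pn$ for the sample average and $\|\cdot\|$ for the Euclidean or operator norm.

\subsection{Conditional Screening}

The predictors are split into a conditioning set $\mC$ of size $q$, which includes the intercept, and a set $\mD$ of $d$ candidates. The active candidates are $\mM_{\star\mD}=\{j\in\mD:\beta^\star_j\ne0\}$, and $s=|\mM_{\star\mD}|$. Put $\bW=\bX_{\mC}$. Both rules below depend on $\bW$ only through its linear span, so we normalize $\E\bW\bW^T=I_q$.

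For $j\in\mD$, let $\hat\beta_j^M$ be the last coordinate of a minimizer of $\Pn l(\bW^T\ba+tX_j,Y)$ over $(\ba,t)$. We set $|\hat\beta_j^M|=\infty$ if there is no minimizer. The reduction in loss due to $X_j$ is
\[
\hat\Delta_j=\inf_{\ba}\Pn l(\bW^T\ba,Y)-\inf_{\ba,t}\Pn l(\bW^T\ba+tX_j,Y).
\]
CSIS and its likelihood ratio version, both due to BFV, select
\begin{equation}\label{rules}
\{j\in\mD:|\hat\beta_j^M|>\gamma\}\qquad\text{and}\qquad\{j\in\mD:\hat\Delta_j>\gamma^2\}.
\end{equation}
Throughout, $\hat\mM_\gamma$ denotes either of these two sets.

\section{SURE SCREENING PROPERTIES}

Our analysis is centered at the baseline model, which uses $\bW$ alone. Apart from Theorem~\ref{thm4}, we make no assumptions on the $d$ population fits that include a candidate.

\subsection{Properties on Population Level}

As in BFV, assume that the baseline score equation $\E\{Y-b'(\bW^T\ba)\}\bW=0$ has a solution $\bbeta_{\mC}^M$. Define
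\[
\eta=\bW^T\bbeta_{\mC}^M,\qquad r=Y-b'(\eta),\qquad w=b''(\eta),\qquad R=1+r^2+w^2+\dev(\eta,Y).
\]
The signal of the $j$th candidate is $\rho_j=\E\, rX_j$. This is the conditional linear covariance $\mathrm{Cov}_L(Y,X_j|\bX_{\mC})$ of BFV. Let $\bSigma_{\mD|\mC}$ be the covariance matrix of the residual from the population least squares regression of $\bX_{\mD}$ on $\bW$. The following form of Bessel's inequality limits the number of large signals.

\begin{thm}\label{thm1}
We have $\sum_{j\in\mD}\rho_j^2\le\lambda_{\max}(\bSigma_{\mD|\mC})\,\E r^2$.
\end{thm}

\subsection{Properties on Sample Level}

The letters $c$ and $C$ denote positive constants, and $C_m$ denotes a constant that may also depend on $m$. They may change from line to line, and never depend on $n$, $d$, $q$ or $j$.

\begin{condition}\label{cond1}\quad
\begin{enumerate}
\item[(i)] The function $b$ is three times continuously differentiable on $\mathbb R$, with $b''>0$ and $|b'''|\le b''$.
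\item[(ii)] $q\le n^{1-\omega}$ for some fixed $\omega\in(0,1)$, and $\E\eta^2\le C$. For every $m$, $\E R^m\le C_m$ and $\sup_{\|\ba\|=1}\E|\ba^T\bW|^m\le C_m$.
\item[(iii)] $\E X_j^2=1$ for $j\in\mD$, and the diagonal entries of $\bSigma_{\mD|\mC}$ are at least $c$.
\end{enumerate}
\end{condition}

\begin{condition}\label{cond2} At least one of the following holds.
\begin{enumerate}
\item[(a)] For some $\delta\in(0,2]$, $\max_{j\in\mD}\E|X_j|^{2+\delta}\le C$, and $\E e^{cR}\le C$.
\item[(b)] For some $\alpha>0$, $\PP(|Z|>t)\le C\exp(-ct^\alpha)$ for all $t>0$, whenever $Z=X_j$ with $j\in\mD$ or $Z=\ba^T\bW$ with $\|\ba\|=1$. In this case we set $\delta=2$.
\end{enumerate}
\end{condition}

All three models satisfy Condition~\ref{cond1}(i). Suppose that $q$ is fixed, $\bbeta_{\mC}^M$ is bounded, and the second moment matrices of $(\bW,X_j)$ are uniformly nonsingular. Then the tail assumptions of BFV, namely Weibull-type covariates and a sub-exponential response, imply Conditions~\ref{cond1} and \ref{cond2}(b). This holds for every $\alpha>0$ in the normal and logistic models, and for $\alpha>1$ in the Poisson model.

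Condition~\ref{cond2}(a) allows much heavier tails. In the normal model $R=2+3r^2/2$, so it asks for a sub-Gaussian baseline residual. In the logistic model $R\le3+|\eta|$, so it asks for a sub-exponential $\eta$. In particular, for ordinary logistic screening with standardized covariates, both conditions hold as soon as $\PP(Y=1)$ is bounded away from $0$ and $1$ and $\E|X_j|^{2+\delta}\le C$.

To state the main result, introduce the weighted residual
\[
U_j=X_j-\boldsymbol\pi_j^T\bW,\qquad \boldsymbol\pi_j=(\E\,w\bW\bW^T)^{-1}\E\,w\bW X_j .
\]
Let $G_j=U_j^2$ if $b''$ is bounded, and $G_j=U_j^2\exp(5\gamma|U_j|)$ otherwise.

\begin{thm}\label{thm2}
Suppose that Conditions \ref{cond1} and \ref{cond2} hold, and fix $A\ge1$. There are positive constants $\gamma_0,c_*,C_*$ with the following property. For each $\gamma\in(0,\gamma_0]$ there is an event $\Omega$, common to all candidates, such that
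\begin{equation}\label{omega}
\PP(\Omega^c)\le C_m\Big(\frac{q}{n\gamma}\Big)^m\quad\text{for every }m\ge1,
\end{equation}
and, for every $j\in\mD$:
\begin{enumerate}
\item[(i)] if $|\rho_j|\le c_*\gamma$, then $\PP(\{j\in\hat\mM_\gamma\}\cap\Omega)\le Ce^{-cn\gamma^2}$;
\item[(ii)] if $|\rho_j|\ge C_*\gamma$, then $\PP(\{j\notin\hat\mM_\gamma\}\cap\Omega)\le Ce^{-cn\gamma^2}+\PP(\Pn G_j>A)$.
\end{enumerate}
The constants $c$, $C$ and $C_m$ do not depend on $\gamma$.
\end{thm}

The bound in (i) has a Gaussian exponent even if $X_j$ has no third moment. Heavy tails enter only through the last term of (ii), which is summed over the $s$ active variables and not over all $d$ candidates.

\begin{thm}\label{thm3}
Suppose that Conditions \ref{cond1} and \ref{cond2} hold. Let $0\le\kappa<1/2$ and $\gamma=c_5n^{-\kappa}$, where $c_5>0$ is a sufficiently small constant. Then the following hold for every $m\ge1$.
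\begin{enumerate}
\item[(i)] If $|\rho_j|\ge c_1n^{-\kappa}$ for all $j\in\mM_{\star\mD}$, with $c_1>0$ fixed, then
\[
\PP(\mM_{\star\mD}\subset\hat\mM_\gamma)\ge1-Cs\{\exp(-cn^{1-2\kappa})+\psi_n\}-C_m(q/n^{1-\kappa})^m
\]
in each of the cases
\[
\psi_n=\begin{cases}
n^{-\delta/2}, & b''\text{ bounded, Condition \ref{cond2}(a)},\\
\exp(-cn^{\min\{\alpha/2,1\}}), & b''\text{ bounded, Condition \ref{cond2}(b)},\\
\exp(-cn^{\min\{\kappa\alpha,1\}}), & b''\text{ unbounded, Condition \ref{cond2}(b), }\kappa>0,\\
n^{-1}, & b''\text{ unbounded, Condition \ref{cond2}(b), }\kappa=0,\ \alpha\ge1.
\end{cases}
\]
\item[(ii)] Without any assumption on the signals,
\[
\PP\big\{|\hat\mM_\gamma|\le Cn^{2\kappa}\lambda_{\max}(\bSigma_{\mD|\mC})\big\}\ge1-Cd\exp(-cn^{1-2\kappa})-C_m(q/n^{1-\kappa})^m .
\]
\end{enumerate}
\end{thm}

Thus both probabilities tend to one in the range (\ref{range}), provided $s\psi_n\to0$. If also $\max_{j\notin\mM_{\star\mD}}|\rho_j|=o(n^{-\kappa})$, Theorem~\ref{thm2}(i) gives $\PP(\hat\mM_\gamma=\mM_{\star\mD})\to1$. For $\kappa>0$, the restriction $q\le n^{1-\omega}$ follows from (\ref{range}). Part (ii) needs neither a bounded $b''$ nor Condition 3(iii) of BFV. Both parts also cover the likelihood ratio rule, which BFV propose but do not analyze.

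We now return to uniform convergence. Let $\bbeta_{\mC j}^M$ minimize $\E\,l(\bW^T\ba+tX_j,Y)$, and let $\beta_j^M$ be its last coordinate. Put
\[
N_n=n^{\min\{1-2\kappa,\ \alpha(1-\kappa)\}}\ \ \text{(logistic)},\qquad
N_n=n^{\min\{1-2\kappa,\ \alpha(1-\kappa)/2\}}\ \ \text{(normal)}.
\]

\begin{thm}\label{thm4}
Let $q$ be fixed and $0<\kappa<1/2$.
\begin{enumerate}
\item[(i)] Suppose that Conditions \ref{cond1} and \ref{cond2}(b) hold, and that the model is normal, or logistic with $\max_j\|\bbeta_{\mC j}^M\|\le C$. Then for every fixed $c_3>0$ and every $m$,
\[
\PP\Big(\max_{j\in\mD}|\hat\beta_j^M-\beta_j^M|\ge c_3n^{-\kappa}\Big)\le Cd\,e^{-cN_n}+C_mn^{-m}.
\]
In the logistic model the last term can be omitted.
\item[(ii)] If $(\log d)/N_n\to\infty$, there are distributions satisfying the assumptions of (i) for which $\max_j|\hat\beta_j^M-\beta_j^M|$ is not $o_P(n^{-\kappa})$. The same failure occurs in the Poisson model, under Conditions \ref{cond1} and \ref{cond2}(b) with $\alpha>1$, if $(\log d)/(\log n)^\alpha\to\infty$.
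\end{enumerate}
\end{thm}

The logistic case of (i) is a routine consequence of convexity and of sub-Weibull concentration; compare Kuchibhotla (2018) and Kuchibhotla and Chakrabortty (2022). Part (ii) is what separates estimation from screening. For example, take a Poisson model with Gaussian-type tails and $\log d=(\log n)^3$. Uniform convergence can then fail, while Theorem~\ref{thm3} applies.

\section{OPTIMALITY OF THE RANGE}

The next theorem treats, in turn, the bound on $d$, the bound on $q$, and the tail condition. In all three examples $\lambda_{\max}(\bSigma_{\mD|\mC})=1$ and $s\le2$.

\begin{thm}\label{thm5}
Let $0<\kappa<1/2$.
\begin{enumerate}
\item[(i)] In any of the three models, let $\bW=1$ and let the candidates be independent random signs. Under $\PP_k$, let $\beta_k^\star=n^{-\kappa}$ be the only nonzero coefficient. Then Conditions \ref{cond1} and \ref{cond2}(b) hold and $\rho_k\ge cn^{-\kappa}$. For every selection rule $\hat\mM$ and every $L\ge1$,
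\[
\frac1d\sum_{k\in\mD}\PP_k\big(k\in\hat\mM,\ |\hat\mM|\le L\big)\le (L/d)^{1/2}\exp(Cn^{1-2\kappa}).
\]
\item[(ii)] Let $n^{1-\kappa}\le q\le n^{1-\omega}$. There is a normal model satisfying Conditions \ref{cond1}, \ref{cond2}(a) and \ref{cond2}(b), with $\min_{j\in\mM_{\star\mD}}|\rho_j|=n^{-\kappa}$, in which $\PP(\mM_{\star\mD}\subset\hat\mM_\gamma)\to0$ whenever $n\gamma^2\to\infty$.
\item[(iii)] Fix $\nu>2$ and $c_5>0$. There is a normal model with $q=1$ that satisfies Condition \ref{cond1}, has a sub-exponential response and has $\max_j\E|X_j|^\nu\le C$, with the following property. If $\log d\ge C'n^{1-2\kappa}/\log n$ for a large enough constant $C'$, then CSIS with $\gamma=c_5n^{-\kappa}$ selects at least $\sqrt d$ variables with probability tending to one.
\end{enumerate}
\end{thm}

By (i), once $\log d$ exceeds a large multiple of $n^{1-2\kappa}$, no method can reliably keep the active variable in a list of even $\sqrt d$ candidates. By (ii), the condition $q=o(n^{1-\kappa})$ cannot be replaced by $q=O(n^{1-\kappa})$. By (iii), the exponential moment of $R$ in Condition~\ref{cond2}(a) cannot be weakened to the moments of Condition~\ref{cond1}, however large a fixed number of moments the candidates have.

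Part (ii) concerns the rules (\ref{rules}) and does not exclude a larger $q$ for a bias-corrected procedure. At the endpoint $\kappa=0$ our results cover $q\le n^{1-\omega}$ and not all of $q=o(n)$. We have not tried to optimize the constants or the polynomial remainder (\ref{omega}).

\section*{APPENDIX}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{thm1}}

Let $\tilde\bX$ be the least squares residual of $\bX_{\mD}$ on $\bW$, and let $\boldsymbol\rho=(\rho_j)_{j\in\mD}$. Since $\E\,r\bW=0$, we have $\boldsymbol\rho=\E\,r\tilde\bX$. Hence
\[
\|\boldsymbol\rho\|^2=\E\,r\boldsymbol\rho^T\tilde\bX\le(\E r^2)^{1/2}\lambda_{\max}(\bSigma_{\mD|\mC})^{1/2}\|\boldsymbol\rho\|. \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm2}}

We use the following standard inequalities for independent, identically distributed data. For (T1)--(T4), see Ledoux and Talagrand (1991) and Boucheron, Lugosi and Massart (2013).
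\begin{enumerate}
\item[(T1)] For centered random vectors and $m\ge1$, $\E\|\Pn\xi\|^{2m}\le C_mn^{-m}\E\|\xi\|^{2m}$, in any dimension.
\item[(T2)] For a class of events of VC dimension $k$, $\sup|\Pn-\PP|\le C\sqrt{k/n}+t$ with probability at least $1-e^{-2nt^2}$.
\item[(T3)] Let $\sigma_i$ be independent random signs, and let $\varphi_i$ be $L$-Lipschitz with $\varphi_i(0)=0$. For bounded $S\subset\mathbb R^n$, $\E\sup_{x\in S}|\sum\sigma_i\varphi_i(x_i)|\le2L\,\E\sup_{x\in S}|\sum\sigma_ix_i|$.
\item[(T4)] (Bousquet, 2002.) Let $Z=\sup_f|\Pn f-\E f|$ over a separable class with $|f|\le M$ and $\E f^2\le\sigma^2$. Then $Z\le2\E Z+C(\sigma\sqrt{x/n}+Mx/n)$ with probability at least $1-e^{-x}$.
\item[(T5)] (Tropp, 2012.) For positive semidefinite $q\times q$ matrices with $\|M\|\le L$ and $\|\E M\|\le1$, $\PP(\|\Pn M\|>2)\le q(e/4)^{n/L}$.
\item[(T6)] (Kuchibhotla and Chakrabortty, 2022, Theorem 3.1.) If $\PP(|\xi|>t)\le C\exp(-ct^{a})$ for all $t>0$, with $0<a\le1$, then $\PP(|\Pn\xi-\E\xi|>t)\le2\exp[-c\min\{nt^2,(nt)^a\}]$.
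\item[(T7)] (von Bahr and Esseen, 1965.) For centered $\xi$ and $1\le a\le2$, $\E|\Pn\xi|^a\le2n^{1-a}\E|\xi|^a$.
\end{enumerate}

Let $B(\theta,h)=b(\theta+h)-b(\theta)-b'(\theta)h$. It is nonnegative, and increases with $|h|$ on each side of zero. Condition~\ref{cond1}(i) gives $e^{-|h|}\le b''(\theta+h)/b''(\theta)\le e^{|h|}$. Therefore $B(\theta,h)\le b''(\theta)h^2e^{|h|}/2$ for all $h$, and for $|h|\le1$,
\begin{equation}\label{sc}
\frac{b''(\theta)h^2}{2e}\le B(\theta,h)\le b''(\theta)h^2,\qquad |b'(\theta+h)-b'(\theta)-b''(\theta)h|\le b''(\theta)h^2 .
\end{equation}
It follows that whenever $|\theta-\eta|\le1$,
\begin{equation}\label{env}
\{Y-b'(\theta)\}^2\le2r^2+8w^2\le8R,\qquad \dev(\theta,Y)\le\dev(\eta,Y)+|r|+w\le R .
\end{equation}

The first lemma shows that the curvature of the loss survives the deletion of any small fraction of the sample.

\begin{lem}\label{lem1}
Let $\bV$ be a random vector of dimension at most $q+1$, with $\E(\bv^T\bV)^2\ge c$ and $\E|\bv^T\bV|^{2+\delta}\le C$ for all unit vectors $\bv$. There are constants $p_0,c_0\in(0,1)$ such that, with probability at least $1-Ce^{-cn}$,
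\[
\frac1n\sum_{i\in J}B(\theta_i,\bv^T\bV_i)\ge c_0\|\bv\|^2
\]
simultaneously for all $\|\bv\|\le1$, all index sets with $|J|\ge(1-p_0)n$, and all numbers $\theta_i$ with $|\theta_i-\eta_i|\le1$ for $i\in J$. The only property of $\eta$ that is used is $\E\eta^2\le C$.
\end{lem}

\begin{proof}
The Paley--Zygmund and Markov inequalities give constants $a_0,p_0\in(0,1)$ such that
\begin{equation}\label{sb}
\PP(|\bv^T\bV|\ge a_0,\ |\eta|\le1/a_0)\ge3p_0\quad\text{for all unit }\bv .
\end{equation}
Each of these events is a union of two half-spaces intersected with a fixed event, so the class has VC dimension $O(q)=o(n)$. By (T2), with the stated probability they all have empirical frequency at least $2p_0$. Then at least $p_0n$ indices $i\in J$ satisfy $|\bv^T\bV_i|\ge a_0\|\bv\|$ and $|\theta_i|\le1+1/a_0$. By monotonicity and (\ref{sc}), each of them has $B(\theta_i,\bv^T\bV_i)\ge c\|\bv\|^2$.
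\end{proof}

The lemma applies to $\bV=\bW$, and (\ref{sb}) then shows that the eigenvalues of $\E\,w\bW\bW^T$ are at least $c$. Also $\|\E\,w\bW X_j\|\le C$ by H\"older's inequality, so $\|\boldsymbol\pi_j\|\le C$. Hence $U_j$ satisfies the same moment or tail bound as $X_j$, and
\begin{equation}\label{orth}
\E\,wU_j\bW=0,\qquad\E\,rU_j=\rho_j .
\end{equation}
The $L^2$ norm of $\bu^T\bW+tU_j$ is at least $c|t|$ by Condition~\ref{cond1}(iii), and it is also at least $\|\bu\|-C|t|$. So Lemma~\ref{lem1} applies to $\bV=(\bW^T,U_j)^T$ as well. We use the same $p_0$ and $c_0$ for all these choices.

Next we construct $\Omega$. Put $T=\infty$ under Condition~\ref{cond2}(a). Under Condition~\ref{cond2}(b), put $T=\gamma^{-\alpha_0}$ with $\alpha_0=\min\{\alpha,1\}/3$. In the next two lemmas $\varepsilon\in(0,1)$ is fixed and $\gamma\le\gamma_0(\varepsilon)$ is small. Constants in probability bounds may depend on $\varepsilon$.

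\begin{lem}\label{lem2}
There is an event $\Omega$, determined by $(\bW_i,Y_i)_{i\le n}$ and satisfying (\ref{omega}), on which $L(\ba)=\Pn l(\eta+\bW^T\ba,Y)$ has a unique minimizer $\hat\ba$ and
\[
\|\hat\ba\|\le\varepsilon\sqrt\gamma,\qquad\max_i|\bW_i^T\hat\ba|\le1,\qquad\|\Pn\bW\bW^T\|\le2,\qquad\Pn R\one\{R>T\}\le\gamma^3 .
\]
\end{lem}

\begin{proof}
If $q>n\gamma$ or $n$ is below a fixed constant, take $\Omega=\emptyset$. Otherwise, note that $n^{-m}\le(q/n\gamma)^m$. We may therefore discard any event that is \emph{negligible}, meaning that its probability is at most $C_mn^{-m}$ for every $m$.

Let $\tau=\omega/10$ and $\bg=\Pn r\bW$. Jensen's inequality gives $\E\|\bW\|^{2m}\le C_mq^m$, so $\E\|\bg\|^{2m}\le C_m(q/n)^m$ by (T1). Hence $\|\bg\|\le c_0\varepsilon\sqrt\gamma$ outside an event of probability at most $C_m(q/n\gamma)^m$. Outside a negligible event, the conclusion of Lemma~\ref{lem1} holds for $\bV=\bW$, and
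\[
\|\bg\|\le n^\tau\sqrt{q/n},\qquad\max_iR_i\le n^\tau,\qquad\max_i\|\bW_i\|^2\le n^{2\tau}q,\qquad\|\Pn\bW\bW^T\|\le2 .
\]
The first three bounds follow from Markov's inequality. The last follows from (T5) applied to $\bW\bW^T\one\{\|\bW\|^2\le n^{2\tau}q\}$.

If $T<\infty$, each moment of $\xi=R\one\{R>T\}$ is smaller than any fixed power of $\gamma$, up to a constant. Thus $\E\xi\le\gamma^3/2$ and $\E\xi^{2m}\le C_m\gamma^{6m}$. By (T1), the event $\Pn\xi>\gamma^3$ is negligible.

For $\|\ba\|\le1$, Lemma~\ref{lem1} gives $L(\ba)-L(0)\ge c_0\|\ba\|^2-\|\ba\|\|\bg\|$. By convexity a minimizer exists and
\begin{equation}\label{conv}
\|\hat\ba\|\le\|\bg\|/c_0 .
\end{equation}
It is unique because $b''>0$ and the $\bW_i$ span $\mathbb R^q$.

It remains to bound $\bW_i^T\hat\ba$. Let $L^{(i)}$ be $L$ without its $i$th term. Let $\hat\ba^{(i)}$ be its minimizer, or zero if there is no unique minimizer. The same argument shows that the minimizer is unique on our event, and that
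\[
\|\hat\ba^{(i)}\|\le\|\bg-r_i\bW_i/n\|/c_0\le Cn^{\tau-\omega/2}.
\]
Since $\hat\ba^{(i)}$ is independent of $\bW_i$, outside a negligible event we have, for all $i$,
\[
|\bW_i^T\hat\ba^{(i)}|\le n^\tau\|\hat\ba^{(i)}\|\le1/2 .
\]

Write $\hat\eta_i=\eta_i+\bW_i^T\hat\ba$, $\hat r_i=Y_i-b'(\hat\eta_i)$, $\bh=\hat\ba-\hat\ba^{(i)}$ and $x=\bW_i^T\bh$. At most $2n\|\hat\ba\|^2=o(n)$ indices $k$ have $|\hat\eta_k-\eta_k|>1$, so Lemma~\ref{lem1} can be used with $\theta_k=\hat\eta_k$ on the remaining indices $k\neq i$. Since $\nabla L^{(i)}(\hat\ba)=\hat r_i\bW_i/n$, it gives
\[
0\ge L^{(i)}(\hat\ba-\bh)-L^{(i)}(\hat\ba)\ge-\hat r_ix/n+c_0\|\bh\|^2 .
\]
If $x\ne0$, then $\hat r_i$ has the sign of $x$. As $b'$ is increasing, (\ref{env}) yields
\[
|\hat r_i|\le|Y_i-b'(\hat\eta_i-x)|\le\sqrt{8R_i}.
\]
Moreover $x^2\le\|\bW_i\|^2\|\bh\|^2\le\|\bW_i\|^2|\hat r_ix|/(c_0n)$. Hence $|x|\le Cn^{3\tau-\omega}\le1/2$, and $|\bW_i^T\hat\ba|\le1$.
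\end{proof}

From now on we assume $q\le n\gamma$, and keep the notation $\hat\eta=\eta+\bW^T\hat\ba$ and $\hat r=Y-b'(\hat\eta)$. On $\Omega$ we have $\Pn\hat r\bW=0$, and (\ref{env}) holds at $\theta=\hat\eta_i$ for every observation. Fix $j$, write $U=U_j$, and define the outlier event and the trimmed variable
\[
I=\{\gamma R|U|>1\},\qquad\bar U=U\one_{I^c}.
\]

\begin{lem}\label{lem3}
There is a constant $K\ge1$, not depending on $\varepsilon$, such that on $\Omega$, outside an event of probability at most $Ce^{-cn\gamma^2}$,
\[
\text{\rm(a) }\ \Pn R\one_I\le\varepsilon^2\gamma^2,\qquad
\text{\rm(b) }\ \Pn R\bar U^2\le K,\qquad
\text{\rm(c) }\ |\Pn\hat r\bar U-\rho_j|\le K\varepsilon\gamma .
\]
\end{lem}

\begin{proof}
(a) Let $\xi=R\one_I\one\{R\le T\}$. We claim that for some constant $\lambda>0$,
\begin{equation}\label{mgf}
\E e^{\lambda\xi}\le1+C\gamma^{2+\delta/2}.
\end{equation}
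Under Condition~\ref{cond2}(a), use $e^{\lambda\xi}\le1+e^{\lambda R}(\gamma R|U|)^{2+\delta/2}$ and H\"older's inequality, with $\lambda$ small. Under Condition~\ref{cond2}(b), $\xi>0$ forces $|U|>\gamma^{\alpha_0-1}$. Since $\alpha(1-\alpha_0)>\alpha_0$,
\[
\E e^{\xi}\le1+C\exp\{\gamma^{-\alpha_0}-c\gamma^{-\alpha(1-\alpha_0)}\}\le1+C\gamma^3 .
\]
This proves (\ref{mgf}). For small $\gamma$, Chernoff's bound then gives
\[
\PP(\Pn\xi>\varepsilon^2\gamma^2/2)\le\exp(-\lambda\varepsilon^2n\gamma^2/4).
\]
On $\Omega$, the observations with $R>T$ add at most $\gamma^3\le\varepsilon^2\gamma^2/2$.

(b) The variable $\xi=\gamma^2R\bar U^2$ lies in $[0,1]$ and has mean at most $C\gamma^2$. So $\E e^\xi\le1+2C\gamma^2$, and $\PP\{\Pn\xi>(2C+1)\gamma^2\}\le e^{-n\gamma^2}$.

(c) In this part the constants $C$ do not depend on $\varepsilon$. Let $\chi(x)=\max\{-1,\min(x,1)\}$ and
\[
f_{\ba}=\{Y-b'(\eta+\chi(\bW^T\ba))\}\bar U,\qquad\|\ba\|\le\varepsilon\sqrt\gamma .
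\]
On $\Omega$ we have $\Pn\hat r\bar U=\Pn f_{\hat\ba}$. By (\ref{env}), $|f_{\ba}|\le3/\gamma$ and $\E f_{\ba}^2\le C$.

We first bound the bias. By (\ref{sc}) and $|\chi(x)-x|\le x^2$, we have $|b'(\eta+\chi(x))-b'(\eta)-wx|\le2wx^2$ for all $x$. Combining this with (\ref{orth}) and $\one_I\le(\gamma R|U|)^{1+\delta/2}$,
\begin{align*}
|\E f_{\ba}-\rho_j|&\le\E(|r|+w|\bW^T\ba|)|U|\one_I+2\E\,w(\bW^T\ba)^2|U|\\
&\le C\gamma^{1+\delta/2}+C\|\ba\|^2\le C\varepsilon\gamma .
\end{align*}
The orthogonality in (\ref{orth}) has removed the term of order $\|\ba\|$. This is what permits $q$ to be as large as $n\gamma$ rather than $n\gamma^2$.

Now let $Z=\sup_{\ba}|\Pn f_{\ba}-\E f_{\ba}|$. At the $i$th observation, $f_{\ba}-f_0$ is an $e$-Lipschitz function of $w_i\bar U_i\bW_i^T\ba$ that vanishes at zero. Symmetrization and (T3) give
\[
\E Z\le\frac C{\sqrt n}+C\varepsilon\sqrt\gamma\Big(\frac{\E\,w^2U^2\|\bW\|^2}{n}\Big)^{1/2}\le\frac C{\sqrt n}+C\varepsilon\sqrt{\frac{\gamma q}n}.
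\]
We may assume $\varepsilon^2n\gamma^2\ge1$, since otherwise the lemma is trivial. Then $\E Z\le C\varepsilon\gamma$. By (T4) with $x=\varepsilon^2n\gamma^2$, we have $Z\le C\varepsilon\gamma$ with probability at least $1-e^{-x}$.
\end{proof}

Let $S=\Pn\hat rU$. By Cauchy--Schwarz, (\ref{env}) and parts (a) and (c),
\begin{equation}\label{score}
\Pn U^2\le A\quad\Longrightarrow\quad|S-\rho_j|\le(K+3\sqrt A)\,\varepsilon\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\varepsilon$ with $(K+6)\varepsilon<c_0$, put $c_*=\varepsilon$, and take $\gamma_0^2\le p_0$. We work on $\Omega$ intersected with the events of Lemma~\ref{lem3} and of Lemma~\ref{lem1} for $\bV=(\bW^T,U)^T$. For $\bv=(\bu^T,t)^T$, put
\[
F(\bv)=\Pn\{l(\hat\eta+\bv^T\bV,Y)-l(\hat\eta,Y)\}.
\]
Replacing $X_j$ by $U$ changes neither the model nor its last coefficient. So $\hat\beta_j^M$ is the $t$-coordinate of a minimizer of the convex function $F$, and $\hat\Delta_j=-\inf F$.

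(i) On $I^c$, the summand in $F$ equals $-\hat r\,\bv^T\bV+B(\hat\eta,\bv^T\bV)$. On $I$, it is at least $-\dev(\hat\eta,Y)\ge-R$, whatever the size of $U$. By Lemma~\ref{lem3}(a), at most $p_0n$ observations lie in $I$. Since $\Pn\hat r\bW=0$,
\[
\|\Pn\hat r\bW\one_{I^c}\|=\|\Pn\hat r\bW\one_I\|\le\|\Pn\bW\bW^T\|^{1/2}(\Pn\hat r^2\one_I)^{1/2}\le4\varepsilon\gamma .
\]
If $|\rho_j|\le\varepsilon\gamma$, then also $|\Pn\hat r\bar U|\le(K+1)\varepsilon\gamma$. Lemma~\ref{lem1} now gives, for $\|\bv\|\le\gamma$,
\[
F(\bv)\ge c_0\|\bv\|^2-(K+5)\varepsilon\gamma\|\bv\|-\varepsilon^2\gamma^2\ge c_0\|\bv\|^2-(K+6)\varepsilon\gamma^2 .
\]
Thus $F>0=F(0)$ on the sphere $\|\bv\|=\gamma$, and $F>-\gamma^2$ inside it. By convexity $F$ attains its minimum, and only inside the sphere. Hence $|\hat\beta_j^M|<\gamma$ and $\hat\Delta_j<\gamma^2$.

(ii) Suppose in addition that $\Pn G_j\le A$, so that (\ref{score}) applies. Since $B\ge0$ and $\Pn\hat r\bW=0$, we have $F(\bu,t)\ge-\gamma|S|$ for all $\bu$ and all $|t|\le\gamma$. At $\bv_0=(0,t_0)$ with $t_0=2\gamma\,\mathrm{sign}(S)$,
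\[
F(\bv_0)=-2\gamma|S|+H,\qquad H=\Pn B(\hat\eta,t_0U).
\]
We claim that $H\le C_1\gamma^2$ for a constant $C_1$. If $b''$ is bounded, then $H\le2A\gamma^2\sup b''$. Otherwise we use $H\le2e\gamma^2\,\Pn wU^2e^{2\gamma|U|}$. On $I^c$ we have $\gamma|U|\le1$ and $w\le R$, so this part of the average is at most $e^2K$. By Cauchy--Schwarz and the inequality $x^2\le e^x$ for $x\ge0$, the part on $I$ is at most
\[
(\Pn R\one_I)^{1/2}(\Pn U^4e^{4\gamma|U|})^{1/2}\le\varepsilon\gamma\,(A/\gamma^2)^{1/2}\le\sqrt A .
\]
This proves the claim.

Take $C_*=C_1+2+K+3\sqrt A$. If $|\rho_j|\ge C_*\gamma$, then $|S|>(C_1+1)\gamma$, and so $F(\bv_0)<-\gamma|S|-\gamma^2$. Hence no minimizer has $|t|\le\gamma$, and $\hat\Delta_j>\gamma^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We first choose $A$ so that $\PP(\Pn G_j>A)\le C\psi_n$. Let $A_0=1+\sup\E U_j^2$, the supremum being over $j$ and $n$.

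If $b''$ is bounded, take $A=A_0$. Apply (T7) to $U_j^2-\E U_j^2$ with $a=1+\delta/2$ under Condition~\ref{cond2}(a). Apply (T6) with $a=\min\{\alpha/2,1\}$ under Condition~\ref{cond2}(b).

In the third case take $A=e^5A_0$. The event $\Pn G_j>A$ requires $\Pn U_j^2>A_0$ or $\max_i|U_{ij}|>1/\gamma$. The former has just been bounded, and the latter has probability at most $Cn\exp(-cn^{\kappa\alpha})$.

In the fourth case, $\E G_j^2\le C$ uniformly over all small $\gamma$. Chebyshev's inequality then applies with a fixed $A$.

Now take $c_5\le\min\{\gamma_0,c_1/C_*\}$. Part (i) follows by summing Theorem~\ref{thm2}(ii) over $\mM_{\star\mD}$. For part (ii), summing Theorem~\ref{thm2}(i) over $\mD$ shows that $\hat\mM_\gamma\subset\{j:|\rho_j|>c_*\gamma\}$ with the stated probability. By Theorem~\ref{thm1}, this set has at most $\lambda_{\max}(\bSigma_{\mD|\mC})\E r^2/(c_*\gamma)^2$ elements. \hfill$\square$

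\subsection{Proof of Theorem \ref{thm4}}

\emph{Part (i).} Let $\gamma=n^{-\kappa}$, and let $\varepsilon$ be small in terms of $c_3$.

In the logistic model, apply Lemma~\ref{lem1} to $\bV=(\bW^T,X_j)^T$, with $\eta$ replaced by $\eta_j=\bV^T\bbeta_{\mC j}^M$. Put $\bg_j=\Pn\{Y-b'(\eta_j)\}\bV$. As in (\ref{conv}), $|\hat\beta_j^M-\beta_j^M|\le\|\bg_j\|/c_0$ whenever $\|\bg_j\|<c_0$. The summands of $\bg_j$ are centered, and are dominated coordinatewise by $\bV$. So (T6) with $a=\min\{\alpha,1\}$ gives $\PP(\|\bg_j\|>\varepsilon\gamma)\le Ce^{-cN_n}$. A union bound over $j$ finishes this case.

In the normal model $w=1$, and
\[
\beta_j^M=\frac{\rho_j}{\E U_j^2},\qquad
\hat\beta_j^M=\frac{S}{\Pn U_j^2-(\Pn U_j\bW^T)(\Pn\bW\bW^T)^{-1}(\Pn U_j\bW)} .
\]
Apply (T6) with $a=\min\{\alpha/2,1\}$. With probability at least $1-Ce^{-cN_n}$, all sample second moments of $(\bW,U_j)$ are within $\varepsilon\gamma$ of their means. The denominator is then within $C\varepsilon\gamma$ of $\E U_j^2\ge c$. Lemma~\ref{lem3} and (\ref{score}) give $|S-\rho_j|\le C\varepsilon\gamma$ on $\Omega$, outside an event of probability at most $Ce^{-cn\gamma^2}$. Since $|\rho_j|\le C$, we obtain $|\hat\beta_j^M-\beta_j^M|\le C\varepsilon\gamma$. Take a union bound over $j$ and use (\ref{omega}).

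\emph{Part (ii).} If $N_n=n^{1-2\kappa}$, use the model of Theorem~\ref{thm5}(i). There $\beta_k^M=n^{-\kappa}$ and all other $\beta_j^M$ vanish. Uniform convergence at rate $o_P(n^{-\kappa})$ would identify $k$, by symmetry equally well under every $\PP_k$. This contradicts Theorem~\ref{thm5}(i) with $L=1$.

In the remaining cases, including the Poisson model, let $\bW=1$ and label the candidates $1,\dots,d$. Let $X_1$ be a random sign, and let $Y$ follow the model with $\theta=X_1$. For $j\ge2$, let
\[
X_j=(X_1+Z_j)/(1+\E Z_j^2)^{1/2},
\]
where the $Z_j$ have density proportional to $\exp(-|z|^\alpha)$ and are independent of each other and of $(X_1,Y)$. The assumptions hold. All $j\ge2$ share one population loss, which is finite, strictly convex and coercive, and does not depend on $n$. Its minimizer $\bv^\circ=(a^\circ,\beta^\circ)^T$ has $\beta^\circ>0$, because $\mathrm{Cov}(X_j,Y)>0$.

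In the logistic, normal and Poisson models respectively, put
\[
x_n=K_nn^{1-\kappa},\qquad x_n=(K_nn^{1-\kappa})^{1/2},\qquad x_n=(1-\kappa/2)(\log n)/\beta^\circ .
\]
Here $K_n\to\infty$ so slowly that $K_n=o(n^\kappa)$ and $x_n^\alpha=o(\log d)$. Let $\varsigma=1-2Y_1$ in the logistic model and $\varsigma=1$ otherwise.

Condition on $(X_{11},Y_1)$. The events $\varsigma X_{1j}\in[x_n,x_n+1]$, $j\ge2$, are then independent and have probability at least $\exp(-Cx_n^\alpha)$. So with probability tending to one, one of them occurs. Let $j$ be the first such index, and put $\mathbf z=(1,X_{1j})^T$. This choice depends only on the first observation, so the other observations of $(X_j,Y)$ keep their joint law.

Let $Q(\bv)$ be $n^{-1}$ times the total loss of these other observations. By classical fixed-dimensional theory, its minimizer satisfies $\bar\bv=\bv^\circ+O_P(n^{-1/2})$. Also, $\nabla^2Q$ converges in probability, uniformly on compact sets, to a continuous positive definite matrix $\Lambda(\bv)$.

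Moving away from $\bar\bv$ can reduce the contribution of the first observation by at most $\dev(\mathbf z^T\bar\bv,Y_1)/n$. By the choice of $x_n$, this is $o_P(1)$. By convexity, the full minimizer $\hat\bv$ therefore exists with probability tending to one and converges to $\bv^\circ$. Its score equation gives
\[
\hat\bv-\bar\bv=n^{-1}\{Y_1-b'(\mathbf z^T\hat\bv)\}\,\{\Lambda(\bv^\circ)+o_P(1)\}^{-1}\mathbf z .
\]
With probability tending to one, the second coordinate of $\{\Lambda(\bv^\circ)+o_P(1)\}^{-1}\mathbf z$ has modulus at least $cx_n$. Likewise $|Y_1-b'(\mathbf z^T\hat\bv)|$ is at least $1/2$, $\beta^\circ x_n/2$ and $n^{1-3\kappa/4}$ in the three models. In each case $n^\kappa|\hat\beta_j^M-\beta^\circ|\to\infty$ in probability. \hfill$\square$

\subsection{Proof of Theorem \ref{thm5}}

Throughout, $\beta=n^{-\kappa}$, the candidates are labeled $1,\dots,d$, and $Z_0$ is standard normal noise independent of the covariates.

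\emph{Part (i).} Here $\eta$ is a bounded constant and $Y$ has bounded moments of every order, so the conditions hold. Also $\rho_k=\{b'(\beta)-b'(-\beta)\}/2\ge c\beta$.

Let $\PP_0$ be the law with $\bbeta^\star=0$. Under $\PP_0$, the likelihood ratio of one observation has second moment
\[
\E\exp\{b(2\beta X_k)-2b(\beta X_k)+b(0)\}\le\exp(C\beta^2).
\]
Let $E_k=\{k\in\hat\mM,\ |\hat\mM|\le L\}$. By Cauchy--Schwarz, $\PP_k(E_k)\le\exp(Cn\beta^2)\PP_0(E_k)^{1/2}$. Since $\sum_k\PP_0(E_k)\le L$, the claim follows from Jensen's inequality.

\emph{Part (ii).} Let $\zeta,\xi,\xi'$ be random signs and let $\boldsymbol\Gamma\sim N(0,I_{q-1})$, all independent. Put $\vartheta=\beta(n-q)/q\in(0,1)$ and
\begin{gather*}
\bW=\big(1,\ (1+\zeta)\boldsymbol\Gamma^T/\sqrt2\big)^T,\qquad X_1=\xi,\qquad X_2=\vartheta\zeta\xi+\sqrt{1-\vartheta^2}\,\xi',\\
Y=X_1+\beta X_2+Z_0 .
\end{gather*}
Any further candidates are independent random signs. Then $\E\bW\bW^T=I_q$, $\bSigma_{\mD|\mC}=I_d$, $\eta=0$, $\rho_1=1$ and $\rho_2=\beta$. The vector $\bW$ and the residual $r=Y$ are sub-Gaussian, so all the conditions hold.

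Let $\mathbf H$ be the hat matrix of the conditioning variables. It has rank $q$ with probability tending to one. The rows with $\zeta_i=-1$ are identical, so the corresponding block of $\mathbf H$ is constant. The trace of that block equals its norm, which is at most one. Therefore $\sum_iH_{ii}\zeta_i=q+O(1)$.

Let $\mathbf x$ and $\mathbf y$ be the data vectors of $X_2$ and $Y$. Given all $(\zeta_i,\boldsymbol\Gamma_i)$, the pairs $(x_i,y_i)$ are independent and centered, with bounded fourth moments. They satisfy $\E x_i^2=1$ and $\E x_iy_i=\vartheta\zeta_i+\beta$. So $\mathbf x^T(I-\mathbf H)\mathbf y$ has conditional mean
\[
\sum_i(1-H_{ii})(\vartheta\zeta_i+\beta)=\vartheta\sum_i\zeta_i-\vartheta q+\beta(n-q)+O(1)=O_P(\sqrt n),
\]
by the choice of $\vartheta$. Its conditional variance is at most $C\,\mathrm{tr}\{(I-\mathbf H)^2\}\le Cn$. In the same way, $\mathbf x^T(I-\mathbf H)\mathbf x=n-q+O_P(\sqrt n)$. Hence
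\[
\hat\beta_2^M=\frac{\mathbf x^T(I-\mathbf H)\mathbf y}{\mathbf x^T(I-\mathbf H)\mathbf x}=O_P(n^{-1/2}),\qquad
\hat\Delta_2=\frac{\{\mathbf x^T(I-\mathbf H)\mathbf y\}^2}{2n\,\mathbf x^T(I-\mathbf H)\mathbf x}=O_P(n^{-1}).
\]
Both rules miss $X_2$ when $n\gamma^2\to\infty$.

\emph{Part (iii).} Let $X_1$ be Laplace with unit variance, and let $Y=X_1+Z_0$. Let the other candidates be standardized Student variables with $\nu+1$ degrees of freedom, independent of each other and of $(X_1,Y)$. Put
\[
L=\kappa\log n,\qquad x=\frac L{4\gamma},\qquad k=\lceil2n/x^2\rceil\asymp\frac{n^{1-2\kappa}}{(\log n)^2}.
\]
We have $n\PP(Y>L)\ge n^{1-\sqrt2\kappa}/4$, which is of larger order than $k$. So with probability tending to one, at least $k$ responses exceed $L$, $|\bar Y|\le1$, and $\sum(Y_i-\bar Y)^2\le3n$. Condition on such responses, and fix $k$ rows with $Y_i>L$.

For $j\ge2$, consider the event that $X_{ij}\in[x,x+1]$ in these $k$ rows, while the sums over the other rows satisfy
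\[
\sum X_{ij}^2\le2n,\qquad\Big|\sum X_{ij}(Y_i-\bar Y)\Big|\le n\gamma .
\]
The last two requirements hold with probability tending to one, by the law of large numbers and Chebyshev's inequality. The Student density decays polynomially, so the whole event has probability at least $\exp(-Ck\log n)$. On this event,
\[
\hat\beta_j^M\ge\frac{kx(L-1)-n\gamma}{k(x+1)^2+2n}=\Big(\frac74+o(1)\Big)\gamma>\gamma .
\]
These events are conditionally independent over $j$. If $C'$ is large, the expected number that occur is at least $d^{2/3}$. So at least $\sqrt d$ of them occur with probability tending to one. \hfill$\square$

\section*{REFERENCES}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Statist.} 4, 384--414.

Barut, E., Fan, J. and Verhasselt, A. (2016). Conditional sure independence screening. \emph{J. Amer. Statist. Assoc.} 111, 1266--1277. arXiv:1206.1024.

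Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 495--500.

Chang, J., Tang, C. Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. \emph{Ann. Statist.} 41, 2123--2148.

Dedecker, J., Taupin, M. L. and Tocquet, A. S. (2025). A model-free screening procedure. arXiv:2512.07423.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci. USA} 110, 14557--14562.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. \emph{J. R. Stat. Soc. B} 70, 849--911.

Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. \emph{Ann. Statist.} 38, 3567--3604.

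Ghosh, A., Ponzi, E., Sandanger, T. and Thoresen, M. (2020). Robust sure independence screening for non-polynomial dimensional generalized linear models. arXiv:2005.12068.

Han, X. (2019). Nonparametric screening under conditional strictly convex loss for ultrahigh dimensional sparse data. \emph{Ann. Statist.} 47. arXiv:1912.01157.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} 2015, 12991--13008.

Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

Kuchibhotla, A. K. and Chakrabortty, A. (2022). Moving beyond sub-Gaussianity in high-dimensional statistics: applications in covariance estimation and linear regression. \emph{Inf. Inference} 11, 1389--1456.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Li, G., Peng, H., Zhang, J. and Zhu, L. (2012). Robust rank correlation based screening. \emph{Ann. Statist.} 40, 1846--1877.

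Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

Ma, T., Ren, Z. and Tseng, G. C. (2017). Variable screening with multiple studies. arXiv:1710.03892.

Neyman, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In \emph{Probability and Statistics: The Harald Cram\'er Volume}, 213--234. Wiley.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 1175--1194.

Shao, Q.-M. (1997). Self-normalized large deviations. \emph{Ann. Probab.} 25, 285--328.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.

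Zheng, Q., Hong, H. G. and Li, Y. (2020). Building generalized linear models with ultrahigh dimensional features: a sequentially conditional approach. \emph{Biometrics} 76, 47--60.

\endgroup
\end{document}
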